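# Sharp error bounds for network approximations of absolutely minimizing Lipschitz extensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Le Gruyer proved that solutions of the discrete infinity Laplace equation on networks approximating a compact length space converge, along a subsequence, to an absolutely minimizing Lipschitz extension. We prove that the error is $O(h+\xi^{1/3})$, where $h$ is the longest edge and $\xi$ is the error with which the network approximates the metric. The exponent $1/3$ is optimal, even for a real-analytic solution on a Euclidean square. For a multiplicative distortion $1+\tau$ of the metric, the optimal bound is $\sqrt{\tau\log(1/\tau)}$. No lower bound on the gradient is assumed. As consequences we improve the known rates for Lipschitz learning on geometric graphs and for $p$-harmonic approximation.

## 1. Introduction

### Setting

Throughout, $(X,d)$ is a compact geodesic space and $S\subset X$ is closed and nonempty. Put $D=\max_X d(\cdot,S)$, and write $d_H$ for Hausdorff distance. The datum $f:S\to\mathbb R$ is $L$-Lipschitz and has oscillation at most $M$, where $L,M>0$.

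We denote by $u$ the *absolutely minimizing Lipschitz extension* (AMLE) of $f$. This is the Lipschitz extension with $\operatorname{Lip}(u,U)=\operatorname{Lip}(u,\partial U)$ for every nonempty open $U\subset X\setminus S$. It exists [11, 13] and is unique [15]. It is $L$-Lipschitz, and $\min f\le u\le\max f$.

Let $G$ be a finite connected graph with at least two vertices, edge lengths $l_{yz}>0$ and path metric $d_G$. Put
$$\nabla^\pm v(y)=\max_{z\sim y}\frac{\pm(v(z)-v(y))}{l_{yz}}.$$
Given a nonempty $S_G\subset G$ and $g:S_G\to\mathbb R$, the problem
$$\nabla^+v=\nabla^-v\ \text{ on }G\setminus S_G,\qquad v=g\ \text{ on }S_G\tag{1}$$
has a unique solution $v$ [12, 13].

We call $G$ a *network* if $G\subset X$, $l_{yz}=d(y,z)$, $S_G=G\cap S$ and $g=f|_{S_G}$. Then (1) is the scheme of Le Gruyer and Oberman; see [13, Remark 1.2]. For a network, let $h$ be the length of the longest edge and put
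$$\xi=\max\{d_H(G,X),d_H(S_G,S)\}+\max_{G\times G}(d_G-d).$$

### Previous results

Le Gruyer [13, Theorem 6.3] proved that if $h,\xi\to0$, a subsequence of the discrete solutions converges to an AMLE. He also assumed a condition (P4): each vertex has a neighbour strictly closer to any other non-adjacent vertex. Uniqueness, due to Peres, Schramm, Sheffield and Wilson [15], gives convergence of the whole sequence. To my knowledge, no rate was known under these hypotheses.

Rates are known in Euclidean domains.

* Smart [16] obtained rates on regular grids with large stencils. Li and Salgado [14] obtained order $1/4$ in the mesh size for a related two-scale scheme.
* Bungert, Calder and Roith [5] treated geometric graphs of bandwidth $h$ on $\delta$-dense point clouds. In convex domains their general estimate gives the error $O((\delta/h)^{1/4}+h^{1/5})$, which is at best $O(\delta^{1/9})$. Their exponents improve if the gradient is bounded away from zero. In [6] they treated Poisson clouds at the connectivity threshold, a regime not considered here.
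* By similar methods, Bungert [4] showed that $p$-harmonic functions converge to the AMLE at rate $p^{-1/4}$, and at rate $p^{-1/2}$ if the gradient is bounded away from zero.

### New results

**Theorem 1.** There is an absolute constant $C$ such that, for every network in every compact geodesic space,
$$\max_G|v-u|\le C\big(Lh+(LM^2\xi)^{1/3}\big).$$

Condition (P4) is not needed. Merely continuous data are treated in Section 5. Theorem 1 follows from an estimate that separates additive and multiplicative errors in the metric.

**Theorem 2.** Let $v$ solve (1). Suppose that $\pi:G\to X$, $\rho>0$, $\eta\ge0$ and $\tau\in[0,1]$ satisfy the following conditions.

* **(H1)** $d(\pi y,\pi z)\le d_G(y,z)+\eta$ for all $y,z\in G$, and $d(\pi y,\pi z)\le\rho$ if $y\sim z$.
* **(H2)** For all $y\in G$ and $x\in X$ there is $z\in G$ with $d(\pi z,x)\le\rho$ and
$$d_G(y,z)+d(\pi z,x)\le(1+\tau)\,d(\pi y,x)+\eta.$$
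* **(H3)** $d(\pi p,S)\le\rho$ for $p\in S_G$, and $d_G(y,S_G)\le2d(\pi y,S)+\rho$ for $y\in G$.

Put $b=\max_{S_G}|g-u\circ\pi|$. Then, with an absolute constant $C$,
$$\max_G|v-u\circ\pi|\le b+C\left(L\rho+(LM^2\eta)^{1/3}+M\sqrt{\tau\log\frac{2+LD/M}{\tau}}\right).\tag{2}$$
The last term is read as $0$ when $\tau=0$.

The dependence on both $\eta$ and $\tau$ is optimal.

**Theorem 3.** There are absolute constants $c,C>0$ with the following properties.

(a) Let $X=[1,2]^2$ with the Euclidean metric, $S=\partial X$ and $u(x)=\arctan(x_2/x_1)$. For all $0<\alpha\le1/100$ and $\varepsilon>0$ there is a network satisfying (P4), with $h$, $d_H(G,X)$ and $d_H(S_G,S)$ at most $\varepsilon$, such that
$$d_G(y,z)\le|y-z|+C\alpha^2\min\{\alpha,|y-z|\}+\varepsilon\quad(y,z\in G),\qquad \max_G|v-u|\ge c\alpha .$$

(b) For every small $\tau>0$ there are a compact space with geodesic metrics $d\le d'\le(1+\tau)d$, and a datum with $L=1$, $M=2$, $D\le2$, whose two AMLEs differ somewhere by at least $c\sqrt{\tau\log(1/\tau)}$.

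Taking $\varepsilon=\alpha^3$ in (a) gives $h+\xi\le C\alpha^3$, so the exponent $1/3$ cannot be improved. The same example has $\tau=C\alpha^2$ with $\rho$ and $\eta$ arbitrarily small. Hence the exponent $1/2$ of $\tau$ is also optimal in the plane. Part (b), together with Corollary 4, shows that the logarithm cannot be removed in general.

**Corollary 4 (Gromov–Hausdorff stability).** Let $u'$ be an AMLE on a compact geodesic space $(X',d')$, with data on $S'$. Suppose $\pi:X'\to X$ satisfies $d_H(\pi X',X)\le\eta$, $d_H(\pi S',S)\le\eta$ and
$$d(\pi y,\pi z)-\eta\le d'(y,z)\le(1+\tau)\,d(\pi y,\pi z)+\eta ,$$
where $0\le\tau\le1$. Then $\sup_{X'}|u'-u\circ\pi|$ is bounded by the right side of (2), with $\rho=0$, $b=\sup_{S'}|u'-u\circ\pi|$ and an absolute $C$.

Next, let $k:(0,\infty)\to[0,\infty)$ be nonincreasing and zero on $(1,\infty)$, with $\sup_t tk(t)=t_0k(t_0)=1$ for some $t_0\in(0,1]$. Up to normalization these are the kernels of [5].

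**Corollary 5 (Lipschitz learning).** Let $S_G\subset G\subset X$ be finite, with $d_H(G,X)$ and $d_H(S_G,S)$ at most $\delta$, where $0<\delta\le t_0h/8$. Join $y\ne z$ when $k(d(y,z)/h)>0$, and put $l_{yz}=h/k(d(y,z)/h)$. Let $b=\max_{S_G}|g-u|$. Then
$$\max_G|v-u|\le b+C\Big(h+\sqrt{(\delta/h)\log(h/\delta)}\Big).$$
If $X\subset\mathbb R^n$ is convex and $k(t)=1/t$ on $(0,1]$, then
$$\max_G|v-u|\le b+C\Big(h+(\delta/h)\sqrt{\log(h/\delta)}\Big).$$
Here $C$ depends only on $L,M,D,t_0$.

With the best choice of $h$ these rates are $\delta^{1/3}$ and $\delta^{1/2}$ up to logarithms, in place of $\delta^{1/9}$.

**Corollary 6 ($p$-harmonic approximation).** Let $\Omega\subset\mathbb R^n$, $n\ge2$, be bounded and open, and let $f$ be Lipschitz on $\mathbb R^n$. Let $v_p,u\in C(\overline\Omega)$ be the $p$-harmonic and infinity-harmonic functions equal to $f$ on $\partial\Omega$. Then for $p\ge2n$,
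$$\|v_p-u\|_\infty\le C(n,\Omega,f)\sqrt{(\log p)/p}.$$

I do not claim that the rates in Corollaries 5 and 6 are optimal.

### Method

Several ingredients are known. Comparison with cones and the increasing slope estimate come from [7, 2]. Modifying $u$ where its slope is below a threshold $s$ goes back to Jensen [10] and Crandall, Gunnarsson and Wang [8]; see also [15]. A convex change of the unknown is used in [10, 3]. Comparison at an intermediate scale is the method of [1, 5].

The new ingredient is Proposition 9. It combines all thresholds $s$ in one envelope. This envelope is touched from below by cones on balls whose radius is adapted to the slope, so that small slopes are examined at large scales.

## 2. Discrete comparison

For $U\subset G$, let $\partial U$ be the set of vertices outside $U$ that have a neighbour in $U$. Call a function a *subsolution* where $\nabla^+\ge\nabla^-$, and a *supersolution* where $\nabla^+\le\nabla^-$. The following lemma is standard; the proof follows [13, Theorem 4.1].

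**Lemma 7.** Let $U\subsetneq G$. Let $v_1$ be a subsolution and $v_2$ a supersolution on $U$. If $v_1\le v_2$ on $\partial U$, then $v_1\le v_2$ on $U$.

*Proof.* Suppose that $v_1-v_2$ has a positive maximum on $U\cup\partial U$. Let $Z\subset U$ be the set of maximum points at which $v_1$ is largest. At $y\in Z$,
$$\nabla^+v_1\le\nabla^+v_2\le\nabla^-v_2\le\nabla^-v_1\le\nabla^+v_1 .$$
So these numbers have a common value $\mu$, and $\mu\ge0$ because $\nabla^++\nabla^-\ge0$. If $\mu>0$, a neighbour realizing $\nabla^+v_1(y)$ is a maximum point with larger $v_1$, which is impossible. So $\mu=0$, and both functions are constant on $y$ and its neighbours. All these neighbours therefore lie in $Z$. By connectedness $Z=G$, a contradiction. ∎

In particular $\min g\le v\le\max g$, and $v$ depends on $g$ nonexpansively in the supremum norm.

For $\lambda\ge0$, the cone $c-\lambda d_G(p,\cdot)$ is a subsolution away from $p$, since there $\nabla^-\le\lambda=\nabla^+$. Suppose that $L=1$ and (H1) holds. For $p\in S_G$ we have $v\ge u(\pi p)-b-\eta-d_G(p,\cdot)$ on $S_G$, and hence on $G$. Using (H1) again gives
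$$u(\pi y)-v(y)\le b+2\eta+2d_G(y,S_G)\qquad(y\in G).\tag{3}$$

## 3. An envelope touched by cones

In this section $L=1$.

A *ramp* from $y$ with slope $s>0$ and height $c$ is a 1-Lipschitz path $\gamma:[0,T]\to X$, $T\ge0$, such that
$$\gamma(0)=y,\qquad\gamma(T)\in S,\qquad u(\gamma(r))\ge c+sr\quad(0\le r\le T).$$
Let $u_s(y)$ be the supremum of the heights of ramps from $y$ with slope $s$. It is finite, and $u_s\le u$.

Every ramp has $T\le(\max u-c)/s$. By the Arzelà–Ascoli theorem, the supremum is therefore attained, and $(s,y)\mapsto u_s(y)$ is upper semicontinuous on $(0,\infty)\times X$. Thus
$$A_s=\{y:u_s(y)=u(y)\}$$
is closed. It contains $S$.

For any 1-Lipschitz path $\zeta:[0,T]\to X$, appending a ramp to $\zeta$ shows that
$$u_s(\zeta(0))\ge\min\Big\{u_s(\zeta(T))-sT,\ \min_{0\le r\le T}\big[u(\zeta(r))-sr\big]\Big\}.\tag{4}$$

**Lemma 8.** If $\zeta:[0,T]\to X$ is 1-Lipschitz and $|u(\zeta(T))-u(\zeta(0))|>sT$, then $\zeta$ meets $A_s$. Moreover,
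$$u_s(y)\ge u(y)-2s\,d(y,A_s)\qquad(y\in X).\tag{5}$$

*Proof.* For $x\notin S$ and $0<t\le d(x,S)$, put
$$\sigma_t(x)=t^{-1}\Big(\max_{\overline B(x,t)}u-u(x)\Big),\qquad \sigma(x)=\inf_t\sigma_t(x).$$

*Step 1: comparison with cones.* With $a=\sigma_t(x)$, we claim that
$$u(z)\le u(x)+a\,d(x,z)\qquad\text{for }z\in\overline B(x,t).\tag{6}$$
The set $U$ of points of $\overline B(x,t)$ where (6) fails lies in the open ball. So it is open and disjoint from $S\cup\{x\}$. Suppose that it is nonempty. Equality holds in (6) on $\partial U$, so $u$ is $a$-Lipschitz on $\overline U$. A geodesic from $z\in U$ to $x$ meets $\partial U$ at some $z'$. Then $u(z)\le u(z')+a\,d(z',z)=u(x)+a\,d(x,z)$, a contradiction.

In particular, $\sigma_t(x)$ is nondecreasing in $t$.

*Step 2: increasing slopes.* Suppose $a=\sigma_t(x)>0$, and let $x'$ maximize $u$ on $\overline B(x,t)$. By (6), $d(x,x')=t$. We claim that $x'\in S$ or $\sigma(x')\ge a$.

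Fix $0<r<d(x',S)$, and let $z\ne x'$ tend to $x'$ along a geodesic from $x$. By (6), $u(x')-u(z)\ge a\,d(z,x')$. Applying (6) at $z$ gives $\sigma_r(z)\ge a$ for $z$ near $x'$. So the maximum of $u$ on $\overline B(x',r+d(z,x'))$ is at least $u(z)+ar$. In the limit, $\sigma_r(x')\ge a$.

*Step 3: if $\sigma(x)\ge s$, then $x\in A_s$.* Fix $\varepsilon>0$ and put $x_0=x$. As long as $x_j\notin S$, put $t_j=\min\{\varepsilon,d(x_j,S)\}$ and let $x_{j+1}$ maximize $u$ on $\overline B(x_j,t_j)$. By Step 2, $u(x_{j+1})\ge u(x_j)+st_j$. Hence $\sum t_j<\infty$, and the sequence reaches $S$ or converges to a point of $S$.

Joining consecutive points by geodesics gives a ramp with slope $s$ and height $u(x)-(1+s)\varepsilon$. Let $\varepsilon\to0$.

*Step 4.* Let $\zeta$ be as in the statement. We may assume that it avoids $S$. At some interior time the derivative of $u\circ\zeta$ exists and exceeds $s$ in absolute value. Let $x$ be the corresponding point. There are points $z$ arbitrarily near $x$ with $u(z)-u(x)>s\,d(x,z)$. By (6), $\sigma(x)\ge s$, so $x\in A_s$.

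For (5), take a geodesic from $y$ to a nearest point of $A_s$. By the first assertion and continuity, $u$ is $s$-Lipschitz along it. Now apply (4). ∎

**Proposition 9.** Let $0<s_0\le1$. Let $\ell:[s_0,2]\to(0,\infty)$ be continuous and nonincreasing, with $s\ell(s)$ nondecreasing. Put
$$F(s)=40\int_{s_0}^s\ell,\qquad w(y)=\max_{s_0\le s\le2}\big[u_s(y)+F(s)\big].$$
Then $w$ is upper semicontinuous and
$$u-2s_0D\le w\le u+F(2).\tag{7}$$
If $d(y,S)\ge5\ell(1)$, there are $s\in[s_0,2]$ and $x\in X$ such that, with $t=\ell(s)$, we have $d(y,S)\ge5t$, $d(x,y)=t$ and
$$w(z)\ge w(y)+s\big(t-d(x,z)\big)\qquad\text{for all }z\in\overline B(x,3t).\tag{8}$$

*Proof.* Joint upper semicontinuity of $u_s(y)$ shows that the maximum is attained and that $w$ is upper semicontinuous. The bounds (7) follow from $u_s\le u$ and from (5) with $s=s_0$. We also have
$$F(s')-F(s)\ge20\,\ell(s)(s'-s)\qquad\text{if }s_0\le s\le1,\ s\le s'\le2s,\tag{9}$$
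because $\ell\ge\ell(s)/2$ on $[s,2s]$.

Fix $y$ with $d(y,S)\ge5\ell(1)$. Let $s$ attain the maximum defining $w(y)$, and put $t=\ell(s)$. If $s\le1$, comparing with the slope $2s$ and using (5) gives
$$u(y)-4s\,d(y,A_{2s})+F(2s)\le w(y)\le u(y)+F(s).$$
By (9),
$$d(y,A_{2s})\ge5t\qquad\text{if }s\le1.\tag{10}$$
If $s>1$, then $t\le\ell(1)$. In both cases $d(y,S)\ge5t$.

Take a ramp $\gamma$ from $y$ with slope $s$ and height $u_s(y)$. It ends in $S$, so it is defined at time $t$. Put
$$x=\gamma(t),\qquad c=u_s(y)+st.$$
Then $d(x,y)\le t$, and the remaining part of $\gamma$ shows that $c\le u_s(x)\le u(x)$.

Let $z\in\overline B(x,3t)$ and $T=d(z,x)$. Let $\zeta:[0,T]\to X$ be a geodesic from $z$ to $x$. It lies in $\overline B(y,4t)$. Inequality (8) is equivalent to
$$w(z)\ge c-sT+F(s).\tag{11}$$
Define $e$ by
$$\min_{0\le r\le T}\big[u(\zeta(r))-sr\big]=c-sT-e .$$
If $e\le0$, then (4) gives $u_s(z)\ge c-sT$, and (11) follows.

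Suppose $e>0$, and let the minimum be attained at $r_0$. Then
$$u(x)-u(\zeta(r_0))\ge s(T-r_0)+e.\tag{12}$$
Since $u$ is 1-Lipschitz, this forces $s<1$. By (10), $\zeta$ avoids $A_{2s}$. So by Lemma 8 the left side of (12) is at most $2s(T-r_0)$. Therefore $e\le3st$, and
$$s'=s+\frac e{4t}\in(s,2s).$$
The right side of (12) exceeds $s'(T-r_0)$. By Lemma 8, $\zeta(r_1)\in A_{s'}$ for some $r_1$. Applying (4) to $\zeta|_{[0,r_1]}$ with slope $s'$ gives
$$u_{s'}(z)\ge\min_{0\le r\le r_1}\big[u(\zeta(r))-s'r\big]\ge c-sT-e-3t(s'-s)\ge c-sT-2e.$$
By (9), $F(s')\ge F(s)+5e$. Adding these two inequalities proves (11).

Finally, (8) with $z=y$ gives $d(x,y)\ge t$, so $d(x,y)=t$. ∎

## 4. Proof of Theorem 2

Rescale distances and values, and subtract a constant, so that $L=M=1$ and $|u|\le\frac12$. The hypotheses persist when $\tau$ increases, so the case $\tau=0$ follows by taking a limit. Assume $\tau>0$ and put
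$$E=\rho+\eta^{1/3}+\sqrt{\tau\log\frac{2+D}\tau}.$$
The maximum principle gives $|v-u\circ\pi|\le b+1$, so we may assume $E\le1/2000$. Since we can replace $(u,v)$ by $(-u,-v)$, it suffices to bound $u\circ\pi-v$ from above.

**Choice of scales.** Apply Proposition 9 with
$$s_0=\frac\tau{2+D},\qquad \ell(s)=2\rho+\frac{12\tau}{Es}+5\sqrt{\frac\eta{Es}}.\tag{13}$$
We have $\rho\le E$, $\eta\le E^3$, $\tau\le\frac32E^2$ and $\tau\log(2/s_0)\le2E^2$. Consequently
$$\ell(1)\le25E,\qquad s\ell(s)\le50E,\qquad 2s_0D\le E,\qquad F(2)\le40(4+24+15)E=1720E.$$
In particular, $w$ and the right side of (8) take values in $[-2,2]$. On this interval the function $\phi(a)=a+Ea^2/2$ satisfies $\frac12\le\phi'\le\frac32$ and $0\le\phi(a)-a\le2E$. Thus
$$u-E\le\phi(w)\le u+1722E.\tag{14}$$
Let $\Delta=\max_G[\phi(w\circ\pi)-v]$, attained at $y$.

**The maximum is near the boundary.** We claim that $d(\pi y,S)<5\ell(1)$. Suppose not, and take $s,t,x$ from Proposition 9 at the point $\pi y$. Put
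$$\Phi(r)=\phi\big(w(\pi y)+s(t-r)\big)-\Delta\qquad(0\le r\le3t).$$
Then $\Phi''=Es^2$ and $-\frac32s\le\Phi'<0$. By (8) and the definition of $\Delta$,
$$v(y)=\Phi(t),\qquad v(z)\ge\Phi(d(\pi z,x))\quad\text{whenever }d(\pi z,x)\le3t.\tag{15}$$

By (H2) there is a vertex $z_1$ such that $a=d(\pi z_1,x)$ satisfies
$$a\le\rho\le t/2,\qquad a+d_G(z_1,y)\le(1+\tau)t+\eta.\tag{16}$$
Let $\Lambda:\mathbb R\to\mathbb R$ be the affine function that agrees with $\Phi$ at $a$ and $2t$. Its slope lies in $[-\frac32s,0)$, and
$$\Lambda(r)-\Phi(r)=\tfrac12Es^2(r-a)(2t-r).\tag{17}$$

Let $U=\{z\in G:d(\pi z,x)<2t\}\setminus\{z_1\}$. It contains $y$. Every $z\in U$ has $d(\pi z,S)>2t>\rho$, so $U\cap S_G=\emptyset$ by (H3). The cone
$$K(z)=\Lambda\big(a+\eta+d_G(z_1,z)\big)$$
is a subsolution on $U$.

We check that $K\le v$ on $\partial U$. First, $K(z_1)\le\Lambda(a)=\Phi(a)\le v(z_1)$. For any other $z\in\partial U$, put $r=d(\pi z,x)$. By (H1), $2t\le r\le2t+\rho\le3t$ and $r\le a+\eta+d_G(z_1,z)$. By (17) and (15), $K(z)\le\Lambda(r)\le\Phi(r)\le v(z)$.

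Lemma 7 and (16) now give
$$\Phi(t)=v(y)\ge K(y)\ge\Lambda(t+\tau t+2\eta)\ge\Lambda(t)-\tfrac32s(\tau t+2\eta).$$
By (17), $\Lambda(t)-\Phi(t)\ge\frac14Es^2t^2$. Hence
$$Est^2\le6\tau t+12\eta .$$
But $t=\ell(s)$, so (13) gives both $Est^2>12\tau t$ and $Est^2>24\eta$. Averaging these gives a contradiction, and the claim is proved.

**Conclusion.** We have $d(\pi y,S)<125E$, so $d_G(y,S_G)\le251E$ by (H3). By (14) and (3),
$$\max_G(u\circ\pi-v)\le\Delta+E\le u(\pi y)-v(y)+1723E\le b+2300E.\qquad∎$$

**Remark.** Suppose that the local slope $\sigma$ of $u$ is at least $s_*\in(0,L]$ throughout $X\setminus S$. Then the logarithm in (2) can be replaced by $\log(2L/s_*)$. Indeed, after normalization take $s_0=s_*$ in the proof. Step 3 of Lemma 8 gives $u_{s_0}=u$, so the lower bound in (7) improves to $w\ge u$.

## 5. Consequences

**Proof of Theorem 1.** Let $\pi$ be the inclusion. Then (H1)–(H3) hold with $\tau=0$, $\eta=2\xi$ and $\rho=h+\xi$; in (H2), take a vertex nearest to $x$. Also $b=0$. If $L\xi\le M$, then $L\xi\le(LM^2\xi)^{1/3}$, and (2) gives the result. Otherwise use $|v-u|\le M$. ∎

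**Proof of Corollary 5.** Since $tk(t)\le1$, we have $l_{yz}\ge d(y,z)$. Adjacent vertices are at distance at most $h$. Put $H=t_0h$. Distinct vertices at distance at most $H$ are joined by an edge of length at most $H$.

We show that, for a suitable $\tau\le1$, whenever $y\in G$, $x\in X$ and $d(y,x)>H$, there is $y'\sim y$ with
$$l_{yy'}\le(1+\tau)\big(d(y,x)-d(y',x)\big).\tag{18}$$

In the general case, let $q$ lie on a geodesic from $y$ to $x$, at distance $H-\delta$ from $y$. Choose a vertex $y'$ within $\delta$ of $q$. Then $l_{yy'}\le H$ and $d(y,x)-d(y',x)\ge H-2\delta$. So (18) holds with $\tau=4\delta/H$.

In the convex case with $k(t)=1/t$, we may take $t_0=1$. Let $q\in[y,x]$ satisfy $|q-y|=h/2$, and choose a vertex $y'$ within $\delta$ of $q$. For vectors $A\neq0$ and $B$ we have
$$|A+B|\le|A|+\frac{A\cdot B}{|A|}+\frac{|B|^2}{2|A|}.$$
Apply this with $B=y'-q$, once for $A=q-y$ and once for $A=q-x$. The linear terms cancel, so
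$$|y-y'|+|y'-x|\le|y-x|+2\delta^2/h.$$
Since $|y-x|-|y'-x|\ge h/4$, (18) holds with $\tau=8\delta^2/h^2$.

Iterate (18) until the distance to $x$ is at most $H$. This gives (H2) with $\eta=0$. If $x$ is a vertex, at most one more edge reaches it. So $G$ is connected and
$$d_G\le(1+\tau)d+h.\tag{19}$$
Thus (H1)–(H3) hold with $\eta=0$ and $\rho=2h$, and Theorem 2 applies. ∎

Take $k(t)=1/t$, $S_G=G\cap S$, $h\to0$ and $\delta/h\to0$ in (19). This shows that every compact geodesic space has networks with $h,\xi\to0$, as in [13, Lemma 6.1]. They can be chosen to contain any given point.

**Proof of Corollary 4.** Take such networks in $X'$, containing a given point. By Theorem 1, their solutions converge to $u'$ at that point.

Every point of $X$ is within $2\eta+o(1)$ of the image of a vertex. Every point of $S$ is within $2\eta+o(1)$ of the image of a boundary vertex. By the triangle inequality, (H1)–(H3) hold with the given $\tau$, and with both $\eta$ and $\rho$ replaced by $7\eta+o(1)$. Apply Theorem 2 and pass to the limit. The term $L\eta$ is absorbed as in the proof of Theorem 1. ∎

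**Continuous data.** Le Gruyer allows $f$ to have any concave modulus of continuity $\omega$. We may assume that $f$ is nonconstant. For $\lambda>0$ put
$$L_\lambda=\omega(\lambda)/\lambda,\qquad f^\lambda(p)=\min_{q\in S}\,[f(q)+L_\lambda d(p,q)].$$
This function is $L_\lambda$-Lipschitz and has oscillation at most $M$. Since $\omega(t)\le\omega(\lambda)+L_\lambda t$, it satisfies $f-\omega(\lambda)\le f^\lambda\le f$.

By Lemma 7 and Theorem 1, AMLEs depend nonexpansively on their data. So the AMLEs of $f^\lambda$ converge uniformly, as $\lambda\to0$, to an extension $u$ of $f$. For every network and every $\lambda>0$,
$$\max_G|v-u|\le2\omega(\lambda)+C\big(L_\lambda h+(L_\lambda M^2\xi)^{1/3}\big).$$
Thus the whole sequence in [13, Theorem 6.3] converges with an explicit rate for all continuous data.

**Proof of Corollary 6.** Let $X$ be a closed ball containing $\overline\Omega$ in its interior, and let $S=X\setminus\Omega$. Extend $u$ and $v_p$ by $f$. Then $u$ is the AMLE of $f|_S$ [2, 10].

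Put $\tau=(n-1)/(p-1)$. The function $|z-x|^{1-\tau}$ is $p$-harmonic for $z\ne x$. We use the comparison principle for $p$-harmonic functions that are continuous on the closure of a bounded open set [9].

Normalize as in Section 4, and define $E,\ell,w,\phi$ as there with $\rho=\eta=0$. Again we may assume $E\le1/2000$. By upper semicontinuity, $\phi(w)-v_p$ attains its maximum $\Delta$ at some $y\in X$.

Suppose $d(y,S)\ge5\ell(1)$. Then (15) holds for $v_p$, with $\pi$ the identity, and $\overline B(x,2t)\subset\Omega$. Comparison on the punctured ball gives
$$v_p(z)\ge\Phi(0)-\big(\Phi(0)-\Phi(2t)\big)\big(|z-x|/2t\big)^{1-\tau}.$$
At $z=y$ this yields
$$\tfrac12Es^2t^2=\tfrac12\big(\Phi(0)+\Phi(2t)\big)-\Phi(t)\le\tfrac12(2^\tau-1)\big(\Phi(0)-\Phi(2t)\big)\le\tfrac32\tau st .$$
This contradicts $Est=12\tau$.

So $y$ is within $125E$ of some $q\in S$. With $R=\operatorname{diam}X$, comparison in $\Omega$ gives $v_p\ge f(q)-R^\tau|\cdot-q|^{1-\tau}$. Since $E\ge\sqrt{\tau\log2}$, the factor $E^{-\tau}$ is bounded. Hence $u(y)-v_p(y)\le CE$. By (14), $u-v_p\le CE$ everywhere. The opposite inequality is symmetric, and $E\le C\sqrt{(\log p)/p}$. ∎

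## 6. Proof of Theorem 3

### (a) The Euclidean example

The idea is to delete the edges that are almost parallel to the gradient. The gradient lines are curved, so a straight segment is within angle $O(\alpha)$ of them only over a length $O(\alpha)$. Deleting these edges therefore changes distances by only $O(\alpha^3)$.

The angle function $u$ is a smooth solution of $\Delta_\infty u=0$, and hence the AMLE of its boundary values [2]. It is 1-Lipschitz on $X$. In the polar frame $e_r,e_\theta$,
$$\nabla u=e_\theta/|x|,\qquad\nabla|\nabla u|=-e_r/|x|^2,\qquad 2\le|x|^2\le8 .$$
Fix a smooth function $\psi$, compactly supported in the interior of $X$ and positive at the centre $x_*$. Take its $C^2$ norm so small that, for all $0<\alpha\le1$, the functions $W=u+\alpha\psi$ and $q=|\nabla W|$ satisfy
$$q\ge\tfrac14,\qquad\angle(\nabla W,e_\theta)\le\frac\alpha{10},\qquad\Big|\nabla q+\frac{e_r}{|x|^2}\Big|\le\frac\alpha{100}.\tag{20}$$

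Now fix $\alpha\le1/100$, and put
$$\mu=q\cos\alpha,\qquad Q(y,z)=\frac{W(z)-W(y)}{|z-y|}.$$
Let $h=1/N$, where $N$ is an even integer that is sufficiently large depending on $\alpha$ and $\varepsilon$. Let $G=X\cap h^3\mathbb Z^2$. Join distinct vertices $y,z$ when
$$|y-z|\le h,\qquad Q(y,z)\le\mu(z),\qquad Q(z,y)\le\mu(y).\tag{21}$$

**Transversal edges are present.** Suppose that $0<|y-z|\le h$ and that the line through $y$ and $z$ makes an angle at least $2\alpha$ with the line $\mathbb Re_\theta(y)$. By (20), $|Q(y,z)|\le q(y)\cos(1.9\alpha)+O(h)$. So (21) holds for small $h$.

On $X$, the vector $e_\theta$ makes an angle at least $\arctan\frac12$ with both axes. So all nearest-neighbour grid edges are present. Hence $G$ is connected, satisfies (P4), and has $d_G(y,z)\le\sqrt2|y-z|$.

**Distances.** Fix distinct interior points $y,z$ of $X$, and let $e$ be the unit direction of $[y,z]$. The angle between the lines $\mathbb Re$ and $\mathbb Re_\theta(x)$ has sine $|e\cdot x|/|x|$. The set
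$$I=\{x\in[y,z]:|e\cdot x|\le9\alpha\}$$
is empty or a segment, of length at most $\min\{18\alpha,|y-z|\}$. The angle is at least $3\alpha$ on $[y,z]\setminus I$, and at most $7\alpha$ on $I$.

Replace $I$ by a zigzag whose sides make angles $\pm11\alpha$ with $e$. If the teeth are small enough, the resulting polygonal path from $y$ to $z$ lies in the interior of $X$, and its sides make an angle at least $3\alpha$ with $\mathbb Re_\theta$ everywhere. Its length is at most
$$|y-z|+(\sec11\alpha-1)\min\{18\alpha,|y-z|\}.$$

For small $h$, cut each side into pieces of length between $h/4$ and $h/2$, and round the endpoints to $G$. Directions change by $O(h^2)$, and lengths by a factor $1+O(h^2)$. The result is therefore a path in $G$, whose length tends to that of the polygonal path as $h\to0$.

Apply this to all pairs in a sufficiently dense finite set of interior points. Use $d_G(y,z)\le\sqrt2|y-z|$ to pass to arbitrary pairs of vertices. This proves the stated distance bound for small $h$.

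**$W$ is a subsolution away from the boundary.** Let $y\in G$ with $d(y,S)\ge h$. By (21), $\nabla^-W(y)\le\mu(y)$. For $\beta\in[\alpha/2,2\alpha]$ put
$$z_\beta=y+\tfrac h2\big(\cos\beta\,e_\theta(y)-\sin\beta\,e_r(y)\big).$$
All error terms below are uniform in $y$ and $\beta$. By (20),
$$\mu(z_\beta)-\mu(y)\ge\frac h2\cos\alpha\Big(\frac{\sin(\alpha/2)}8-\frac\alpha{100}\Big)-O(h^2)\ge\frac{\alpha h}{100}.$$
Also by (20),
$$Q(y,z_{\alpha/2})\ge q(y)\cos(0.6\alpha)-O(h),\qquad Q(y,z_{2\alpha})\le q(y)\cos(1.9\alpha)+O(h),$$
while $\mu(z_\beta)=q(y)\cos\alpha+O(h)$. By the intermediate value theorem, some $\beta$ satisfies
$$Q(y,z_\beta)=\tfrac12\big(\mu(y)+\mu(z_\beta)\big).$$
Replace $z_\beta$ by a nearest vertex $z$. This changes $Q$ and $\mu$ by $O(h^2)$, so $\mu(y)<Q(y,z)<\mu(z)$ for small $h$. Thus $z\sim y$, and
$$\nabla^+W(y)>\mu(y)\ge\nabla^-W(y).$$

**The error.** At vertices with $d(y,S)<h$ we have $W=u$ for small $h$, and $v\ge u-2h$ by (3). Lemma 7 gives $v\ge W-2h$ on all of $G$. The centre $x_*$ is a vertex, and for small $h$
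$$v(x_*)-u(x_*)\ge\alpha\psi(x_*)-2h\ge\tfrac12\psi(x_*)\,\alpha .\qquad∎$$

### (b) The logarithm

On a finite metric graph with data at vertices, the AMLE is the edgewise linear interpolation of the solution of (1). Indeed, this interpolation solves (1) on every subdivision, and Theorem 1 applies as the subdivisions become fine. So it suffices to compare two solutions of (1).

Put $m=\big\lceil\frac12\sqrt{\tau^{-1}\log(1/\tau)}\big\rceil$ and $\lambda_j=(1+\tau)^{m^2-j}/m$ for $0\le j\le m^2$. For small $\tau$ we have $(1+\tau)^{m^2}\le2\tau^{-1/4}$ and $1/m\le\lambda_j\le1$.

Take as vertices the integer pairs $(j,i)$ with $0\le j\le m^2$, $|i|\le m$ and $i+j$ even. Join $(j,i)$ to $(j+1,i\pm1)$ by edges of length $\lambda_j$, whenever these are vertices. Attach a pendant edge of length 1 to every $(j,i)$. Let $S$ consist of the pendant tips and the vertices with $j=m^2$ or $|i|=m$.

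Define $u=i/m$ at $(j,i)$ and at its tip. At $(j,i)\notin S$ we have $\nabla^\pm u=1/(m\lambda_j)$. So $u$ solves (1) with datum $u|_S$. We may take $L=1$ and $M=2$, and $D\le2$.

Define $d'$ by multiplying the length of every edge from $(j,i)$ to $(j+1,i-1)$ by $1+\tau$. Let $u'$ be the solution for these lengths, with the same datum. Put $\beta=\tau m/8$ and
$$W(j,i)=\frac im+\beta\Big(1-\frac{i^2+j}{m^2}\Big),$$
with $W=u$ at the tips. Then $W\le u$ on $S$.

We check that $W$ is a subsolution for $d'$ at each $(j,i)\notin S$. Along the edge to $(j+1,i+1)$, which has length $\lambda_j$, the function $W$ increases by
$$P=\frac1m-\frac{2\beta(i+1)}{m^2}\ge\frac1{2m}.$$
So $\nabla^+W\ge P/\lambda_j$. The other edges, when present, behave as follows.

* Towards $(j+1,i-1)$ and $(j-1,i-1)$, the function decreases by $P+4\beta/m^2$ and $P+2\beta/m^2$ respectively. Both amounts are at most $(1+\tau)P$, and both edges have length $(1+\tau)\lambda_j$.
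* Towards $(j-1,i+1)$, it increases.
* Along the pendant edge it decreases by at most $\beta$. For small $\tau$ we have $\beta\le\tau^{1/4}/4\le P/\lambda_j$.

Hence $\nabla^-W\le P/\lambda_j\le\nabla^+W$. Lemma 7 gives $u'\ge W$, and so
$$u'(0,0)-u(0,0)\ge\beta\ge\tfrac1{16}\sqrt{\tau\log(1/\tau)}.\qquad∎$$

## References

1. S. N. Armstrong, C. K. Smart, *An easy proof of Jensen's theorem on the uniqueness of infinity harmonic functions*, Calc. Var. PDE 37 (2010).
2. G. Aronsson, M. G. Crandall, P. Juutinen, *A tour of the theory of absolutely minimizing functions*, Bull. Amer. Math. Soc. 41 (2004).
3. G. Barles, J. Busca, *Existence and comparison results for fully nonlinear degenerate elliptic equations without zeroth-order term*, Comm. PDE 26 (2001).
4. L. Bungert, *The convergence rate of p-harmonic to infinity-harmonic functions*, arXiv:2302.08462.
5. L. Bungert, J. Calder, T. Roith, *Uniform convergence rates for Lipschitz learning on graphs*, IMA J. Numer. Anal. 43 (2023).
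6. L. Bungert, J. Calder, T. Roith, *Ratio convergence rates for Euclidean first-passage percolation: applications to the graph infinity Laplacian*, arXiv:2210.09023.
7. M. G. Crandall, L. C. Evans, R. F. Gariepy, *Optimal Lipschitz extensions and the infinity Laplacian*, Calc. Var. PDE 13 (2001).
8. M. G. Crandall, G. Gunnarsson, P. Wang, *Uniqueness of ∞-harmonic functions and the eikonal equation*, Comm. PDE 32 (2007).
9. J. Heinonen, T. Kilpeläinen, O. Martio, *Nonlinear Potential Theory of Degenerate Elliptic Equations*, Oxford, 1993.
10. R. Jensen, *Uniqueness of Lipschitz extensions: minimizing the sup norm of the gradient*, Arch. Rational Mech. Anal. 123 (1993).
11. P. Juutinen, *Absolutely minimizing Lipschitz extensions on a metric space*, Ann. Acad. Sci. Fenn. Math. 27 (2002).
12. R. Kyng, A. Rao, S. Sachdeva, D. A. Spielman, *Algorithms for Lipschitz learning on graphs*, COLT 2015.
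13. E. Le Gruyer, *On absolutely minimizing Lipschitz extensions and PDE $\Delta_\infty(u)=0$*, NoDEA 14 (2007). Numbering follows arXiv:math/0403158.
14. W. Li, A. J. Salgado, *Convergent, with rates, methods for normalized infinity Laplace, and related, equations*, arXiv:2209.06109.
15. Y. Peres, O. Schramm, S. Sheffield, D. B. Wilson, *Tug-of-war and the infinity Laplacian*, J. Amer. Math. Soc. 22 (2009).
16. C. K. Smart, *On the infinity Laplacian and Hrushovski's fusion*, PhD thesis, UC Berkeley, 2010.
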